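\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A power saving for sets with no square differences]{A power saving for sets with no square differences modulo almost all $m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for almost all $m$, a subset of $\Z_m$ in which no two distinct elements differ by a square has at most $m^{10/23+o(1)}$ elements. The exponent previously known for almost all $m$ was $1/2-o(1)$.
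\end{abstract}

\maketitle

\section{Introduction}

Denote by $R_m$ the set of squares in $\Z_m$. We are concerned with the size of sets $A\subset\Z_m$ satisfying
\begin{equation}\label{main}
(A-A)\cap R_m=\{0\}.
\end{equation}
Ruzsa \cite{R} used such sets to construct large sets of integers without square differences (see \cite{Kr} for recent progress), and he conjectured that $|A|\le m^{1/2}$ for square-free $m$.

Suppose first that $m=p$ is prime. Only the case $p\equiv1\pmod 4$ is of interest, and then the largest $|A|$ is the clique number of the Paley graph. The classical bound $p^{1/2}$ was reduced to $\sqrt{p/2}+1$ by Hanson and Petridis \cite{HP}. Very recently Cochrane \cite{C} lowered the exponent, proving that $|A|\ll p^{2/5}$.

Less is known for composite moduli. Ruzsa \cite{R} proved his conjecture when all prime factors of $m$ are $1\pmod 4$. Gabdullin \cite{G} obtained $|A|\le m^{1/2}(3\omega(m))^{3\omega(m)/2}$ for all square-free $m$, where $\omega(m)$ counts the prime factors of $m$. Ford and Gabdullin \cite{FG} showed that if $(\log x)^{-1/2}\le\e\le1$, then $|A|\le m^{1/2-\e/5}$ for all $m\le x$ with $O(x\exp(-(\log\e^{-1})^{1/10}))$ exceptions. To cover almost all $m$ (a set of asymptotic density $1$), their saving in the exponent has to tend to zero. Cochrane's theorem, applied to a large prime factor $P$ of $m$, gives $|A|\ll mP^{-3/5}$, which is below the square root only when $P>m^{5/6}$.

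\smallskip

Here we save a fixed power of $m$. Note that $10/23=0.4347\ldots$

\begin{theorem}\label{th1}
Let $n\ge1$ and $\e>0$. If $m$ is square-free, $\omega(m)\le n$, and $A\subset\Z_m$ satisfies \eqref{main}, then
$$|A|\ll_{n,\e}m^{10/23+\e}.$$
\end{theorem}

Since the exponent does not depend on $n$, we can pass to typical moduli.

\begin{theorem}\label{th2}
Let $\e>0$. For almost all $m$, every $A\subset\Z_m$ satisfying \eqref{main} has
$$|A|\le m^{10/23+\e}.$$
\end{theorem}

As in \cite{FG}, let $M_\eta$ be the set of $m$ for which \eqref{main} implies $|A|\le m^\eta$. It was shown there that the lower density of $M_\eta$ tends to $1$ as $\eta$ increases to $1/2$. In this notation Theorem \ref{th2} reads as follows.

\begin{cor}
The set $M_\eta$ has density $1$ for every $\eta>10/23$.
\end{cor}

One expects that $|A|\ll_\e m^\e$ for all square-free $m$. We fall short of this in two ways. The exponent is still positive, and we do not control the dependence on $n$ in Theorem \ref{th1}, so that we say nothing about moduli such as the product of all primes up to $x$.

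Theorem \ref{th1} cannot be proved by treating the primes one at a time. If $\xi$ is a non-residue modulo $p$, then the set $\{(x,\xi x)\}$ in the ring $\F_p\times\F_p$ has no non-zero square differences, and its size is the square root of the size of the ring. So the proof must use the fact that the prime factors of $m$ are distinct.

\bigskip

In Section \ref{S2} we reduce Theorem \ref{th1} to a character sum estimate of Karatsuba's type and to two lemmas, one on a single prime and one on a pair of primes. The conditioning used there is a familiar device in communication complexity (see \cite{BJKS}). Section \ref{S3} deduces Theorem \ref{th2}. In Section \ref{S4} we derive the two lemmas from Lemma \ref{curves}, which concerns points on plane curves. For a pair of primes $p,q$, a counterexample would produce an impossible homomorphism from the affine group of $\F_q$ to $\mathrm{PGL}_2(\F_p)$. Lemma \ref{curves} is proved in Sections \ref{S5} and \ref{S6} by Stepanov's method. These sections owe several ideas to Cochrane \cite{C}: the use of polynomial multipliers on a grid, the saving of dimensions by a recurrence, and the plan of converting one relation into a relation of low degree which is then examined at the poles. We carry these out for grids of high dimension on a curve, in two variables and in the presence of errors. No result of \cite{C} is assumed.

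\section{Proof of Theorem \ref{th1}}\label{S2}

Put $\theta=10/23$ and suppose that the theorem is false. Then for some fixed $n$ and $\e$ there is a sequence of square-free $m=p_1\cdots p_n\to\infty$ with sets $A\subset\prod_i\F_{p_i}$ satisfying \eqref{main} and $|A|\ge m^{\theta+\e}$. Asymptotic notation refers to this sequence, and we pass to subsequences freely. Thus we may write $p_i=m^{w_i+o(1)}$. For $S\subseteq[n]=\{1,\dots,n\}$ put $w(S)=\sum_{i\in S}w_i$ and $x_S=(x_i)_{i\in S}$. Let $\chi_p$ be the Legendre symbol modulo $p$.

A quantity is \emph{negligible} if it is $O(m^{-c})$ for some fixed $c>0$. A random variable has \emph{spread} $a$ if it takes each value with probability at most $m^{-a+o(1)}$. For random $x,y$, let $\cE_S$ be the event that $\chi_{p_i}(x_i-y_i)=1$ for all $i\in S$.

In the next three lemmas $x$ and $y$ are independent random elements of $\prod_{i\in D}\F_{p_i}$, and $w_i>0$ for $i\in D$. The first is Karatsuba's argument (see \cite{Ka}).

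\begin{lem}\label{kar}
Suppose that each $x_i$ has positive spread, and that $y_E$ has spread greater than $w(E)/2$ for every non-empty $E\subseteq D$. Then $\E\prod_{i\in E}\chi_{p_i}(x_i-y_i)$ is negligible for all such $E$, and $\PR(\cE_D)=2^{-|D|}+o(1)$. The same holds with the hypotheses on $x$ and $y$ interchanged.
\end{lem}

\begin{proof}
Let $q=\prod_{i\in E}p_i$. Choose $c>0$ such that the values of $x_i$ have probability at most $m^{-c}$ and those of $y_E$ at most $q^{-1/2}m^{-c}$. Fix an integer $r>1/c$, and let $x^{(1)},\dots,x^{(2r)}$ be independent copies of $x$. By H\"older's inequality,
$$\Big|\E\prod_{i\in E}\chi_{p_i}(x_i-y_i)\Big|^{2r}\le q^{-1/2}m^{-c}\,\E\prod_{i\in E}\sum_{z\in\F_{p_i}}\chi_{p_i}\Big(\prod_{l=1}^{2r}(x_i^{(l)}-z)\Big).$$
Outside an event of probability $O(m^{-cr})$, each polynomial on the right has a simple root, and then the product is $O(q^{1/2})$ by Weil's bound. So the right side is $O(m^{-c}+m^{1/2-cr})$. The claim about $\cE_D$ follows on expanding $\prod_i(1+\chi_{p_i}(x_i-y_i))$, since $\PR(x_i=y_i)$ is negligible. Interchanging $x$ and $y$ affects only the signs of the averages.
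\end{proof}

The other two lemmas are proved in Section \ref{S4}.

\begin{lem}\label{one}
Let $D=\{i\}$. If $x$ and $y$ have spreads $a,b>0$ with $a+2b>w_i$, then $\PR(\cE_D)\ge m^{-o(1)}$.
\end{lem}

\begin{lem}\label{two}
Let $|D|=2$. If each coordinate of $x$ has spread $a$, each coordinate of $y$ has spread $b$, and $10a+13b>10w(D)$, then $\PR(\cE_D)\ge m^{-o(1)}$.
\end{lem}

We first make $A$ regular. By a fibre over $S$ we mean a non-empty fibre of the map $x\mapsto x_S$. Classify the elements of $A$ by the dyadic sizes of the $2^n$ fibres containing them. The largest class $A'$ has size $|A|m^{-o(1)}$, and there are numbers $f_S$ such that $A'$ has at most $|A|/f_S$ fibres over $S$, each of size at most $2f_S$. As long as the current set has a fibre over some $S$ with fewer than $2^{-n-1}f_S|A'|/|A|$ elements, delete that fibre. At most half of $A'$ is lost. Calling the remaining set $A$ again, we may assume that there are constants $h(S)$ such that
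\begin{equation}\label{reg}
\text{every fibre of $A$ over $S$ has size }|A|m^{-h(S)+o(1)}.
\end{equation}
The number $h(S)$ is the limit of the entropy of $x_S$ divided by $\log m$, for $x$ uniform in $A$. Hence $h$ is increasing and submodular, $h(\varnothing)=0$, $h(\{i\})\le w_i$, and $h([n])>\theta w([n])$. We write $h(E\mid J)=h(E\cup J)-h(J)$.

Let $S_0$ be a maximal set among those minimizing $h(S)-\theta w(S)$. Then $S_0\ne[n]$. From now on all sets of indices lie in $[n]\setminus S_0$. We replace $A$ by one of its fibres over $S_0$, and $h(S)$ by $h(S\mid S_0)$. This preserves \eqref{reg}, and now
\begin{equation}\label{dense}
h(S)>\theta w(S)\qquad\text{for all non-empty }S.
\end{equation}
In particular $w_i>0$ for the remaining indices.

\begin{lem}\label{part}
Every non-empty $S$ has a partition $S=I\sqcup J\sqcup D$, with $D\ne\varnothing$, with the following property. If $x_E$ has spread $h(E\mid J)$ and $y_E$ has spread $h(E\mid I)$ for all $E\subseteq D$, then the hypotheses of one of Lemmas \ref{kar}--\ref{two} hold.
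\end{lem}

\begin{proof}
For $J\subseteq S$ let $\overline J=\{i\in S:h(\{i\}\mid J)=0\}$. By submodularity this is a closure operation and $h(\overline J)=h(J)$. Take a maximal chain $\varnothing=J_0\subsetneq\dots\subsetneq J_l=S$ of closed sets, and put $D_s=J_s\setminus J_{s-1}$. Both of the sums
$$\sum_sh(D_s\mid J_{s-1}),\qquad\sum_sh(D_s\mid S\setminus J_s)$$
telescope to $h(S)$. By \eqref{dense} there is an $s$ such that, with $D=D_s$, $J=J_{s-1}$, $I=S\setminus J_s$, $a=h(D\mid J)$ and $b=h(D\mid I)$,
\begin{equation}\label{ab}
10a+13b>10w(D).
\end{equation}
As the chain is maximal, $J\cup\{i\}$ has closure $J\cup D$ for each $i\in D$. Therefore
\begin{equation}\label{rk}
0<h(\{i\}\mid J)=a\le w_i\qquad(i\in D).
\end{equation}

For $E\subseteq D$ put $I_E=S\setminus(J\cup E)$. Suppose that $h(E\mid I_E)>w(E)/2$ for some $E$, and take a minimal such $E$. For non-empty $E'\subseteq E$ we have
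$$h(E'\mid I_E)=h(E\mid I_E)-h(E\setminus E'\mid I_{E\setminus E'})>w(E')/2.$$
So Lemma \ref{kar} applies to the partition $I_E\sqcup J\sqcup E$.

Otherwise $b\le w(D)/2$, and \eqref{ab} gives $a>\frac7{20}w(D)$. By \eqref{rk}, $|D|\le2$. If $|D|=1$, then \eqref{ab} and \eqref{rk} give $b>0$ and $a+2b>w(D)$, and Lemma \ref{one} applies.

Finally let $|D|=2$. For $i\in D$ we have $a>\frac7{20}(w_i+a)$, and so $a>w_i/2$. If $h(\{i\}\mid I_{\{i\}})>0$ for some $i\in D$, then Lemma \ref{kar}, with $x$ and $y$ interchanged, applies to $I_{\{i\}}\sqcup J\sqcup\{i\}$. If not, then $h(\{i\}\mid I)=b$ for both $i\in D$, and Lemma \ref{two} applies.
\end{proof}

Now let $x,y$ be independent and uniform in $A$. We show by induction on $|S|$ that
\begin{equation}\label{ind}
\PR(\cE_S)\ge m^{-o(1)}.
\end{equation}
This is trivial for $S=\varnothing$. Otherwise take the partition from Lemma \ref{part}, and split $A\times A$ into cells according to the values of $x_J$ and $y_I$. Each cell is a product of two fibres. Within a cell, $\cE_I$ is a condition on $x$ alone and $\cE_J$ is a condition on $y$ alone. So $\cE_{I\cup J}$ meets the cell in a product set $X\times Y$.

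At least half of $\cE_{I\cup J}$ lies in cells where its relative density is at least $\frac12\PR(\cE_{I\cup J})\ge m^{-o(1)}$. In such a cell $X$ and $Y$ have density $m^{-o(1)}$ in their fibres. By \eqref{reg}, for $(x,y)$ uniform in $X\times Y$ the variables $x_E$ and $y_E$ have spreads $h(E\mid J)$ and $h(E\mid I)$. Hence $\cE_D$ has density at least $m^{-o(1)}$ in $X\times Y$. This is uniform over these cells, since we may apply the lemmas to the worst cell for each $m$. Summing over the cells gives \eqref{ind}.

Taking $S=[n]\setminus S_0$, we find $x,y\in A$ whose difference is a non-zero square modulo $p_i$ for $i\notin S_0$ and is zero modulo $p_i$ for $i\in S_0$. This contradicts \eqref{main}.

\section{Proof of Theorem \ref{th2}}\label{S3}

We remove the small primes as in \cite[Lemma 3.1]{FG}. Fix $\delta>0$. For $\sqrt x<m\le x$ write $m=m_1m_2$, where the prime factors of $m_1$ are at most $x^\delta$ and those of $m_2$ exceed $x^\delta$. Then $\omega(m_2)\le1/\delta$, and $m_2$ is square-free for all but $O(x^{1-\delta})$ values of $m$. Also
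$$\sum_{m\le x}\log m_1\le x\sum_{p\le x^\delta}\frac{\log p}{p-1}\ll\delta x\log x,$$
so $m_1\le m^{\e/2}$ for all but $O(\delta x/\e)$ values of $m$.

Let $m$ be non-exceptional and let $A$ satisfy \eqref{main}. The elements of $A$ in any one class modulo $m_1$ have no non-zero square differences modulo $m_2$. By Theorem \ref{th1},
$$|A|\ll_{\delta,\e}m_1m_2^{10/23+\e/3}\le m^{10/23+5\e/6}.$$
Thus the moduli for which the theorem fails have upper density $O(\delta/\e)$, and $\delta$ is arbitrary.

\section{Proofs of Lemmas \ref{one} and \ref{two}}\label{S4}

In the rest of the paper $p\to\infty$, and spreads and negligible quantities are measured in powers of $p$. Curves are affine plane curves over $\F=\overline{\F}_p$ without multiple components. A set of pairs is a \emph{matching} if both coordinates are injective on it. For $x,y\in\F_p^2$ put
$$\psi(x,y)=\chi_p\big((x_1-y_1)(x_2-y_2)\big).$$
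The following lemma is proved in Section \ref{S5}.

\begin{lem}\label{curves}
Fix $c>0$, and let $\sigma=\pm1$ and $X,Y\subset\F_p^2$. Assume that
\begin{itemize}
\item[(a)] $Y$ is a matching on an irreducible curve $\Gamma$, with $p^c\le|Y|\le p^{1-c}$, $|Y|=\beta\deg\Gamma$ and $\deg\Gamma\ll\beta$;
\item[(b)] $C$ is a curve of degree $d<p$, and each irreducible component $C'$ of $C$ contains at least $\alpha\deg C'$ points of $X$, where $\alpha\ge p^c$ and $d\ll\alpha$;
\item[(c)] for each $x\in X$ there are at most $p^{-c}|Y|$ points $y\in Y$ with $\psi(x,y)\ne\sigma$.
\end{itemize}
Then
\begin{equation}\label{c1}
d^2\beta\le p^{1+o(1)}.
\end{equation}
If $C$ contains no horizontal or vertical line, then also
\begin{equation}\label{c2}
d\le p^{o(1)}\max\{1,p/(\alpha\beta)\}^2.
\end{equation}
\end{lem}

To pass from random variables to sets we use sampling. Let $x,y$ be independent, with coordinates of spreads $a$ and $b$ respectively, and suppose that a certain set of bad pairs has negligible probability. Fix $0<a'<a$ and $0<b'<b$. Take $\lfloor p^{a'}\rfloor$ copies of $x$ and $\lfloor p^{b'}\rfloor$ copies of $y$, all independent, and discard each copy which shares a coordinate with another copy of the same variable. By Markov's inequality, with probability $1-o(1)$ we obtain sets of sizes $p^{a'+o(1)}$ and $p^{b'+o(1)}$, on which the coordinates are injective, and between which the proportion of bad pairs is negligible.

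\begin{proof}[Proof of Lemma \ref{one}]
Let $p=p_i$, so that $a+2b>1$ in the present normalization. If the lemma fails, then along a subsequence $\chi_p(x-y)=-1$ outside an event of negligible probability. Sampling gives $U,V\subset\F_p$ of sizes $p^{a'+o(1)}$ and $p^{b'+o(1)}$, where $0<a',b'<1$ and $a'+2b'>1$. After deleting $o(|V|)$ elements of $V$, each $v\in V$ has $\chi_p(u-v)=-1$ for all but a (uniformly) negligible proportion of $u\in U$. Apply Lemma \ref{curves} with $Y=\{(u,u):u\in U\}$, $X=V\times V$, $\sigma=1$, and $C$ the union of the lines $x_1=v$, $v\in V$. Then \eqref{c1} gives $|V|^2|U|\le p^{1+o(1)}$, a contradiction.
\end{proof}

For two primes we need a rigidity statement.

\begin{lem}\label{rigid}
Let $X,Y\subset\F_p^2$ be matchings of sizes $p^{\xi+o(1)}$ and $p^{\eta+o(1)}$, where $0<\xi,\eta<1$ and $10\xi+11\eta>15$. Suppose that $\psi$ equals a constant $\sigma=\pm1$ on all but a negligible proportion of $X\times Y$. If $\xi\ge\eta$, then all but $o(|Y|)$ points of $Y$ lie on the graph of an element of $\mathrm{PGL}_2(\F_p)$. If $\xi<\eta$, the same holds for $X$.
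\end{lem}

\begin{proof}
The set $X$ lies on a curve of degree at most $2|X|^{1/2}$. Assign each point to one irreducible component containing it, and call the number of points assigned to a component, divided by its degree, its weight. Components of weight less than $|X|^{1/2}/4$ receive at most half of the points. Dividing the other weights into dyadic ranges, we find $X'\subseteq X$ with $|X'|\gg|X|/\log p$, assigned to a curve $C_X$ all of whose components have weight in $[\alpha,2\alpha)$, where $\alpha\gg|X|^{1/2}\gg\deg C_X$. Write $\deg C_X=p^{\xi'+o(1)}$; then $\alpha=p^{\xi-\xi'+o(1)}$. No component is a horizontal or vertical line, as $X$ is a matching. Define $Y'$, $C_Y$ and $\eta'$ in the same way.

Choose a component $\Gamma$ of $C_Y$, with assigned set $Y_\Gamma$, such that $\psi\ne\sigma$ on a negligible proportion of $X'\times Y_\Gamma$. After deleting $o(|X'|)$ points of $X'$, condition (c) holds for $Y_\Gamma$ with some $c>0$. The components of $C_X$ which lose more than half of their points have total degree $o(\deg C_X)$, and we delete them too. Now Lemma \ref{curves} applies. Using it also with $X$ and $Y$ interchanged, we obtain
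\begin{align*}
2\xi'-\eta'&\le1-\eta,&&\text{and}\quad\xi+\eta\le1+\xi'/2+\eta'\quad\text{if }\xi'>0;\\
2\eta'-\xi'&\le1-\xi,&&\text{and}\quad\xi+\eta\le1+\xi'+\eta'/2\quad\text{if }\eta'>0.
\end{align*}
Unless $\xi'=\eta'=0$, it follows that
$$6(\xi+\eta)\le6+6\xi'+3\eta'=6+5(2\xi'-\eta')+4(2\eta'-\xi')\le15-4\xi-5\eta,$$
contrary to the hypothesis. Hence $\xi'=\eta'=0$.

From here on we need only $\max\{\xi,\eta\}>1/2$, so by symmetry let $\xi\ge\eta$. A component $C$ of $C_X$ has degree $p^{o(1)}$ and contains a set $X_0\subseteq X$ of size $p^{\xi+o(1)}$. By B\'ezout's theorem $C$ equals its Frobenius conjugate, so it is defined over $\F_p$. Weil's theorem \cite{W} gives
\begin{equation}\label{weil}
\sum_{x\in C(\F_p)}\chi_p(\phi(x))\ll(\deg C+\deg\phi)^2p^{1/2}
\end{equation}
for any $\phi\in\F_p[x_1,x_2]$ which is not a square in $\F(C)$.

Let $Y_0$ be the set of $y\in Y$ for which $\phi_y=(x_1-y_1)(x_2-y_2)$ has a simple zero $z(y)$ at a smooth point of $C$. Suppose that $|Y_0|\ge|Y|/\log p$. Since $Y$ is a matching, $z(y)$ is a zero of at most one other $\phi_{y'}$. So there is $Y_1\subseteq Y_0$ with $|Y_1|\ge|Y_0|/3$ such that $\phi_{y'}(z(y))\ne0$ for distinct $y,y'\in Y_1$. A product of $2r$ functions $\phi_y$, $y\in Y_1$, is then a non-square whenever some $y$ occurs exactly once. For fixed $r$, H\"older's inequality and \eqref{weil} give
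$$|X_0||Y_1|^{2r}\ll\sum_{x\in C(\F_p)}\Big(\sum_{y\in Y_1}\psi(x,y)\Big)^{2r}\le p^{o(1)}\big(p|Y_1|^r+p^{1/2}|Y_1|^{2r}\big).$$
This is false for large $r$, because $\xi>1/2$. Thus $|Y_0|=o(|Y|)$.

Let $f=0$ be the equation of $C$. For all but $p^{o(1)}$ points $y\in Y$, the lines $x_1=y_1$ and $x_2=y_2$ meet $C$ transversally in $\deg_{x_2}f\ge1$ and $\deg_{x_1}f\ge1$ smooth points. Any of these points other than $y$ is a simple zero of $\phi_y$. So if such a $y$ is not in $Y_0$, then $y\in C$ and $f$ has degree one in each variable. The lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{two}]
Let the two primes be $p>q=p^{w+o(1)}$. In the present normalization $a,b\le w\le1$ and
\begin{equation}\label{ab2}
10a+13b>10(1+w).
\end{equation}
These inequalities force $a,b>7/10$. Write $x=(x_p,x_q)$ and $y=(y_p,y_q)$. By Lemma \ref{kar}, $\chi_p(x_p-y_p)$ and $\chi_q(x_q-y_q)$ have negligible means. If the lemma fails, then along a subsequence so does $(1+\chi_p(x_p-y_p))(1+\chi_q(x_q-y_q))$. Hence the product of the two symbols is $-1$ outside an event of negligible probability.

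We sample, and decrease $a,b$ slightly while keeping \eqref{ab2}. This gives $U,V\subset\F_q$ of sizes $p^{a+o(1)}$ and $p^{b+o(1)}$, with $7/10<a,b<w$, and injections $f_1:U\to\F_p$, $f_2:V\to\F_p$ such that
\begin{equation}\label{iso}
\chi_p(f_1(u)-f_2(v))\,\chi_q(u-v)=-1
\end{equation}
for all but a negligible proportion of $(u,v)\in U\times V$.

Let $G$ be the group of maps $g:z\mapsto\lambda z+\mu$ of $\F_q$, $\lambda\ne0$, and define the matchings
\begin{align*}
X_g&=\{(f_1(u),f_1(gu)):u\in U\cap g^{-1}U\},\\
Y_g&=\{(f_2(v),f_2(gv)):v\in V\cap g^{-1}V\}.
\end{align*}
If \eqref{iso} holds for both $(u,v)$ and $(gu,gv)$, then $\psi=\chi_q(\lambda)$ at the corresponding point of $X_g\times Y_g$. A random $g$ sends two distinct points to a uniformly random pair of distinct points. By Chebyshev's inequality, $|X_g|\sim|U|^2/q$ and $|Y_g|\sim|V|^2/q$ for all but $o(|G|)$ elements $g$. Also, the expected number of points of $X_g\times Y_g$ with $u\ne v$ and $\psi\ne\chi_q(\lambda)$ is a negligible multiple of $|U|^2|V|^2/q^2$, while at most $|X_g|$ points have $u=v$. The exponents $\xi=2a-w$ and $\eta=2b-w$ lie in $(0,1)$, and by \eqref{ab2},
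$$10\xi+11\eta>10\xi+13\eta-2>18-3w\ge15.$$
So Lemma \ref{rigid} applies for all but $o(|G|)$ elements $g$. We treat the case $\xi\ge\eta$; in the other case replace $V,f_2$ by $U,f_1$. We obtain a map $\phi:G\to\mathrm{PGL}_2(\F_p)$ such that
\begin{equation}\label{equi}
f_2(gv)=\phi(g)f_2(v)
\end{equation}
for a proportion $1-o(1)$ of the $(q-1)|V|^2$ pairs $(g,v)$ with $v,gv\in V$.

Consider the triples $(g,g',v)$ with $v,g'v,gg'v\in V$. For a random such triple, each of $(g',v)$, $(gg',v)$ and $(g,g'v)$ is uniformly distributed among the above pairs. By Chebyshev's inequality, a proportion $1-o(1)$ of all $(g,g')$ belong to $(1+o(1))|V|^3/q^2$ triples, and this number tends to infinity since $3b>2w$. Thus for a proportion $1-o(1)$ of all $(g,g')$ the maps $\phi(gg')$ and $\phi(g)\phi(g')$ agree at three points, and so are equal.

We now use the theorem of Blum, Luby and Rubinfeld \cite{BLR}, in the form valid for arbitrary finite groups \cite{BCLR}: if $\phi(gg')=\phi(g)\phi(g')$ for a proportion $1-o(1)$ of pairs, then $\phi$ agrees with a homomorphism on a proportion $1-o(1)$ of $G$. So we may assume that $\phi$ in \eqref{equi} is a homomorphism.

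An element of order $q\ne p$ in $\mathrm{PGL}_2(\F)$ is conjugate to $z\mapsto\zeta z$, and the pair $\{\zeta,\zeta^{-1}\}$ is an invariant of its conjugacy class. So it is conjugate to at most two of its powers. But the $q-1$ non-trivial translations are all conjugate in $G$. Hence $\phi$ is trivial on translations, and $\phi(g)$ depends only on $\lambda$. As $f_2$ is injective, \eqref{equi} then holds for at most one $\mu$ for each $(\lambda,v)$, that is, for at most $(q-1)|V|$ pairs. This is a contradiction.
\end{proof}

\section{Proof of Lemma \ref{curves}}\label{S5}

Fix $0<\delta\le c/10$, and put
$$L=p^\delta,\qquad k_0=\lceil3/\delta\rceil,\qquad k=2k_0+2,\qquad N=|Y|.$$
Implied constants may depend on $\delta$. It suffices to prove \eqref{c1} and \eqref{c2} with a loss of $O(L^{10})$ in place of $p^{o(1)}$.

Let $u,v$ be the coordinate functions on $\Gamma$. They are non-constant, of degrees $d_1=[\F(\Gamma):\F(u)]$ and $d_2=[\F(\Gamma):\F(v)]$, both at most $\deg\Gamma$. Set
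$$e_\nu=\Big\lfloor\frac N{Ld_\nu}\Big\rfloor,\qquad e=\min\{e_1,e_2\},\qquad\rho=\min\{e_1e_2,N/L\}.$$
By (a), $\beta\gg N^{1/2}\ge L^5$, so that $e\gg\beta/L$ and $\rho\gg N/L^2$.

Let $P_\ell\subset\F[\Gamma]$ be the span of the $u^iv^j$ with $i\le\ell e_1$, $j\le\ell e_2$. The poles of these functions on the smooth complete model of $\Gamma$ are bounded by one divisor of degree at most $2\ell N/L$. So a non-zero element of $P_\ell$ has at most $2\ell N/L$ zeros, and $\dim P_\ell\le2\ell N/L+1$. The monomials with $j<d_1$ are linearly independent, and so are those with $i<d_2$. Hence, for bounded $\ell\ge1$,
$$\dim P_\ell\asymp\rho\asymp e_1\min\{d_1,e_2\}\asymp e_2\min\{d_2,e_1\}.$$
For $1\le\ell\le2k$ let $U_\ell$ be the span of the $v^j$ with $j\le\ell\lfloor\min\{d_1,e_2\}/(3k)\rfloor$, and $V_\ell$ the span of the $u^i$ with $i\le\ell\lfloor\min\{d_2,e_1\}/(3k)\rfloor$. For $2\le n\le k$ put
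$$\cQ_{n,\ell}=U_\ell\otimes V_\ell\otimes P_\ell^{\otimes(n-2)}\subseteq P_\ell^{\otimes n}\subset\F[\Gamma^n].$$
Then
\begin{equation}\label{dimQ}
\cQ_{n,1}\cQ_{n,\ell}\subseteq\cQ_{n,\ell+1},\qquad\dim\cQ_{n,\ell}\asymp\frac{\rho^n}{e_1e_2}.
\end{equation}

We write $(u_i,v_i)$ for the coordinates on the $i$-th factor of $\Gamma^n$. Given integers $s_1,s_2\in[p/3,2p/3]$, define
$$W_n(x)=\prod_{i=1}^n(x_1-u_i)^{s_1}(x_2-v_i)^{s_2}.$$
Let $K=\F(x_1,x_2)$ and $\partial^r=\partial_1^{r_1}\partial_2^{r_2}$, where $\partial_\nu=\partial/\partial x_\nu$. The notation $r<(R_1,R_2)$ means $0\le r_\nu<R_\nu$ for $\nu=1,2$. Evaluating at the points of $Y^n$, we regard $Q\,\partial^rW_n$ as a vector in $K^{Y^n}$. We call $(n,\ell,R_1,R_2)$ \emph{free} if the vectors
\begin{equation}\label{cols}
Q\,\partial^rW_n,\qquad Q\text{ in a basis of }\cQ_{n,\ell},\quad r<(R_1,R_2),
\end{equation}
are linearly independent over $K$. The next lemma is proved in Section \ref{S6}.

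\begin{lem}\label{zero}
The quadruple $(k,1,R,R)$ is free for every positive integer $R\le p/L$.
\end{lem}

Independence cannot fail badly at many special values of $x_1$. Let $\Omega$ be the separable closure of $\F(x_2)$.

\begin{lem}\label{wron}
Let $(n,\ell,R_1,R_2)$ be free, with $2\le R_1\le p/3$. For $\zeta\in\Omega$, let $\kappa(\zeta)$ be the dimension of the space of linear relations over $\Omega$ among the vectors \eqref{cols} with $r_1<R_1/2$, specialized at $x_1=\zeta$. Then
$$\sum_\zeta\kappa(\zeta)\le4nR_1R_2\dim\cQ_{n,\ell}.$$
\end{lem}

\begin{proof}
Let $M$ be the number of vectors \eqref{cols}. Take them as columns, and choose $M$ rows forming a non-singular matrix. Divide each row by its factor $\prod_i(x_1-u_i)^{s_1-R_1}$. The entries remain polynomials, and the determinant $\Delta$ has degree at most $nR_1M$ in $x_1$. Let $b(\zeta)$ count the chosen rows in which some $u_i$ equals $\zeta$, so that $\sum_\zeta b(\zeta)\le nM$.

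Put $H=\lfloor R_1/2\rfloor$. By Taylor's formula,
$$\partial^rW_n(\zeta,x_2)\equiv\sum_{i<H}\frac{(\zeta-x_1)^i}{i!}\,\partial_1^i\partial^rW_n(x)\pmod{(x_1-\zeta)^H}.$$
So the relations at $\zeta$ give $\kappa(\zeta)$ combinations of columns which are divisible by $(x_1-\zeta)^H$ outside $b(\zeta)$ rows. Their coefficient vectors are polynomial in $x_1$ and independent at $x_1=\zeta$. Thus $\ord_\zeta\Delta\ge(\kappa(\zeta)-b(\zeta))H$. Summing over $\zeta$ proves the lemma.
\end{proof}

We now bring in the set $X$. Of the conditions on the size of $\alpha$, the next construction uses only $\alpha\ge L^2$. Put $t=(p-1)/2$ and
$$J_\nu=\max\{e_\nu,\lceil Lp/\alpha\rceil\},\qquad s_\nu=t+4J_\nu,\qquad B=\frac{J_1J_2}{e_1e_2}.$$
Let $J=\min\{J_1,J_2\}$, $J_0=\max\{J_1,J_2\}$ and $W=W_k$. Note that $J_0=o(p)$.

\begin{lem}\label{small}
There is a subspace $\cV\subseteq\F^{Y^k}$ of dimension $O(\rho^kB^2)$ with the following property. For every point $z$ of $C$, over any extension of $\F$, the vectors $Q\,\partial^rW(z)$ with $Q\in P_1^{\otimes k}$ and $r<(2J_1,2J_2)$ span a space of dimension at most $L^{-3}\rho^kB$ modulo $\cV$.
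\end{lem}

\begin{proof}
For an integer $s$ define polynomials $h_i^{(s)}(w_1,\dots,w_k)$ by
$$\prod_{j=1}^k(1-w_jT)^s=\sum_{i\ge0}h_i^{(s)}T^i,$$
and put $h_i^{(s)}=0$ for $i<0$. Logarithmic differentiation expresses $ih_i^{(s)}$ as a combination of $h_{i-1}^{(s)},\dots,h_{i-k}^{(s)}$ whose coefficients have degree at most one in each $w_j$. Start this recurrence afresh at each multiple of $e_\nu$. We find that
\begin{itemize}
\item[$(*)$] for $I<p$, all of $h_0^{(s)},\dots,h_I^{(s)}$ are combinations of $k(I/e_\nu+1)$ or fewer of them, with coefficients of degree at most $e_\nu$ in each $w_j$.
\end{itemize}

For $r<(3J_1,3J_2)$ consider the polynomial
$$g_r(x)=\prod_{i=1}^k\big((x_1-u_i)(x_2-v_i)\big)^{-t}\cdot\partial^rW(x).$$
It is the product of
\begin{equation}\label{g}
\prod_i(x_1-u_i)^{-t}\cdot\partial_1^{r_1}\prod_i(x_1-u_i)^{s_1}
\end{equation}
and a similar factor in $x_2$ and the $v_i$. Let $\cV$ be spanned by all $Qg_r(a)$, with $Q\in P_1^{\otimes k}$, $a\in\F^2$ and $r<(3J_1,3J_2)$. Expanding \eqref{g} in descending powers of $x_1$, we see that its coefficients are linear combinations of the products $h_i^{(-t)}h_j^{(s_1)}$, evaluated at $(u_1,\dots,u_k)$, with $i+j\le4kJ_1$. Apply $(*)$ to both of these factors, and do the same for $x_2$. This places $\cV$ in a sum of $O(B^2)$ spaces of the form $\phi P_3^{\otimes k}$, where $\phi$ is a polynomial. Hence $\dim\cV\ll\rho^kB^2$.

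Now fix $a\in X$, and put $w_i=(a_1-u_i)^{-1}$. The value of \eqref{g} at $x_1=a_1$ is
$$\pm r_1!\prod_i(a_1-u_i)^{4J_1}\cdot h_{r_1}^{(s_1)}(w_1,\dots,w_k).$$
Apply $(*)$ again. The factor $\prod_i(a_1-u_i)^{e_1}$ turns the coefficients into polynomials of degree at most $e_1$ in each $u_i$, and the remaining factor $\prod_i(a_1-u_i)^{4J_1-e_1}$ clears the other denominators. Treating $x_2$ in the same way, we see that for this $a$ all the $Qg_r(a)$ lie in a sum of $O(B)$ spaces $\phi P_2^{\otimes k}$.

By Euler's criterion, $\partial^rW(a)=\Psi g_r(a)$ on $Y^k$, where $\Psi=\psi(a,\cdot)^{\otimes k}$. Therefore
$$Q\,\partial^rW(a)\equiv(\Psi-\sigma^k)Qg_r(a)\pmod\cV.$$
Let $P'\subseteq P_2$ consist of the functions vanishing at all $y\in Y$ with $\psi(a,y)\ne\sigma$. By (c), its codimension is at most $NL^{-10}\ll\rho L^{-8}$. Multiplication by $\Psi-\sigma^k$ annihilates $(P')^{\otimes k}$, which has codimension $O(L^{-8}\rho^k)$ in $P_2^{\otimes k}$. So there is an integer $M\ll L^{-8}\rho^kB$ such that, for each $a\in X$, the vectors $Q\,\partial^rW(a)$ with $r<(3J_1,3J_2)$ span at most $M$ dimensions modulo $\cV$.

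Finally, form the matrix with columns $Q\,\partial^rW(x)$, $r<(2J_1,2J_2)$, in a basis of $\F^{Y^k}/\cV$. Any minor of size $2M+1$ has degree at most $2kp(2M+1)$. At $a\in X$, the Taylor coefficients of order less than $J$ of all the columns lie in one space of dimension at most $M$. So the minor vanishes at $a$ to order at least $(M+1)J$. Since $\alpha J\ge Lp$, B\'ezout's theorem and (b) show that it vanishes on every component of $C$. Thus the rank on $C$ is at most $2M$.
\end{proof}

Let $f=0$ be the equation of $C$. Interchanging the coordinates at the outset if necessary, we may assume that $\deg_{x_1}f\ge d/2$. As $d<p$, the polynomial $f(\cdot,x_2)$ has at least $d/2$ distinct roots in $\Omega$, and all but finitely many horizontal lines meet $C$ in at least $d/2$ points.

\begin{proof}[Proof of \eqref{c1}]
We show that
\begin{equation}\label{de}
d^2e\ll L^3p.
\end{equation}
This is trivial if $d<L^3$, since $e\le N\le pL^{-10}$. Otherwise we replace $\alpha$ by $\min\{\alpha,d\}\asymp d$ for the present argument. Put $K_\nu=\lceil kp/J_\nu\rceil\le d/2$, and choose $K_1$ points of $C$ on each of $K_2$ horizontal lines. A polynomial of degree less than $kp$ in each variable is determined by its derivatives of orders $r<(J_1,J_2)$ at these points: use Hermite interpolation first in $x_1$ and then in $x_2$.

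So by Lemma \ref{small}, the coefficients of all the vector polynomials $QW(x)$, $Q\in P_1^{\otimes k}$, lie in a subspace of $\F^{Y^k}$ of dimension
$$\ll\rho^kB^2+K_1K_2L^{-3}\rho^kB\ll\rho^k\Big(B^2+\frac{p^2}{L^3e_1e_2}\Big).$$
By Lemma \ref{zero} and \eqref{dimQ}, this dimension is $\gg\rho^kp^2/(L^2e_1e_2)$. Therefore
$$\frac{p^2}{L^2}\ll\frac{J_1^2}{e_1}\cdot\frac{J_2^2}{e_2}\ll\max\Big\{N,\frac{L^2p^2}{d^2e}\Big\}^2.$$
As $N\le pL^{-10}$, this gives \eqref{de}. Since $e\gg\beta/L$, \eqref{c1} follows.
\end{proof}

\begin{proof}[Proof of \eqref{c2}]
We return to the original $\alpha$. Put $j=J/e$, so that $B\le j^2$ and $j\ll\max\{1,L^2p/(\alpha\beta)\}$. It is enough to rule out $d>L^4j^2$. Assume this inequality, and let
$$R=\lceil L\max\{JB,J_0\}\rceil.$$
By \eqref{de}, $JB\le ej^3\le ed^2L^{-8}\ll pL^{-5}$. Also $J_0\le\max\{N,J\}$. Hence $R\le p/L$, and Lemma \ref{zero} applies. Moreover $JB=J_0J^2/(e_1e_2)\le J_0j^2$, so $R\ll LJ_0j^2$.

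Let $\zeta\in\Omega$ be a root of $f(\cdot,x_2)$, and let $z=(\zeta,x_2)\in C$. The derivation $d/dx_2$ extends to $\Omega$, and $\zeta'\ne0$ because $C$ contains no vertical line and $d<p$. Choose $\nu$ with $J_\nu=J_0$, and consider the vectors
\begin{equation}\label{along}
\Big(\frac d{dx_2}\Big)^i\big(Q\,\partial_\nu^rW(z)\big),\qquad 0\le i<R/4,\quad0\le r<J_0,
\end{equation}
with $Q$ in a basis of $\cQ_{k,1}$. By the chain rule, each is the value at $z$ of $Q\,\cD_{i,r}W$, where $\cD_{i,r}$ is a differential operator with leading part $(\zeta'\partial_1+\partial_2)^i\partial_\nu^r$. These operators are linearly independent and have order less than $R/2$. The number of vectors \eqref{along} is
$$\asymp RJ_0\dim\cQ_{k,1}\asymp\rho^kBR/J.$$

Let $T_I$ be the span modulo $\cV$ of the vectors \eqref{along} with $i<I$. For $i<J$ only derivatives of $W$ of orders $<(2J_1,2J_2)$ occur, so $\dim T_J\le L^{-3}\rho^kB$ by Lemma \ref{small}. Since $\cV$ is defined over $\F$, differentiation induces a linear map of $T_I/T_{I-1}$ onto $T_{I+1}/T_I$. So the increments of $\dim T_I$ do not increase. It follows that the vectors \eqref{along} span a space of dimension
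$$\ll\rho^kB^2+(R/J)L^{-3}\rho^kB=o(\rho^kBR/J).$$
Hence $\kappa(\zeta)\gg RJ_0\dim\cQ_{k,1}$ for at least $d/2$ values of $\zeta$. Lemma \ref{wron} now gives $d\ll R/J_0\ll Lj^2$, a contradiction.
\end{proof}

\section{Proof of Lemma \ref{zero}}\label{S6}

We keep the notation introduced before Lemma \ref{zero}, and write $(s)_r=s(s-1)\cdots(s-r+1)$. We begin with a bound for multiplicities in the spirit of Dyson's lemma.

\begin{lem}\label{dyson}
Let $\ell\le2k$, and let $q(T)$ be a non-zero polynomial of degree at most $H<p$ with coefficients in $P_\ell$. For at least $N/2$ points $y=(u_0,v_0)\in Y$, the specialization of $q$ at $y$ is non-zero and vanishes at $T=u_0$ to order $O(e_1+H/L)$.
\end{lem}

\begin{proof}
For non-zero $g=\sum g_iT^i\in\F(\Gamma)[T]$ put $\hgt g=-\sum_\wp\min_i\ord_\wp g_i$, the sum being over the places of $\F(\Gamma)$. This height is non-negative, and it is additive on products by Gauss's lemma. We have $\hgt q\le2\ell N/L$ and $\hgt(T-u)=d_1$. So the multiplicity of $T-u$ in $q$ is $O(e_1)$.

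Write $\bar g$ for the reduction of $g$ at a place, after scaling $g$ to be primitive there. For coprime $g$ and $g^*$, the reduced Sylvester matrix has corank at least $\deg\gcd(\bar g,\bar g^*)$. The product formula for the resultant therefore gives
$$\sum_\wp\deg\gcd(\bar g,\bar g^*)\le\deg g\cdot\hgt g^*+\deg g^*\cdot\hgt g.$$
Let $g$ be an irreducible factor of $q$ not proportional to $T-u$, and take $g^*=(T-u)\,dg/dT$. This is coprime to $g$ since $H<p$. Choose a place above each $y=(u_0,v_0)\in Y$. If $\bar g$ vanishes at $u_0$, then $\bar g^*$ vanishes there to the same order. So the sum over $y$ of these orders is at most
$$\deg g\,(2\hgt g+d_1)\ll(N/L)\deg g.$$
Summed over all such factors, with multiplicity, this is $O(NH/L)$. Since $q$ specializes to zero at only $O(N/L)$ points, Markov's inequality finishes the proof.
\end{proof}

Put $\Lambda=\lfloor L^{1/2}\rfloor$ and $R^*=\lfloor p/\Lambda\rfloor$. Note that $\Lambda e_\nu\le N\le R^*$.

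\begin{lem}\label{base}
The quadruple $(2,\ell,\Lambda e_1,\Lambda e_2)$ is free for $\ell\le2k$.
\end{lem}

\begin{proof}
Suppose that $\sum_rq_r\partial^rW_2$ vanishes on $Y^2$, where the $q_r\in\F[x_1,x_2]\otimes\cQ_{2,\ell}$ are not all zero. After division by $\prod_i(x_1-u_i)^{s_1-\Lambda e_1}(x_2-v_i)^{s_2-\Lambda e_2}$ this sum lies in $K\otimes P_{\ell+\Lambda}^{\otimes2}$. A non-zero element of $P_{\ell+\Lambda}$ has fewer than $N$ zeros, so the sum is zero in $\F[\Gamma^2][x_1,x_2]$.

Take the lexicographically largest $r$ with $q_r\ne0$. Divide the sum by $(x_1-u_1)^{s_1-r_1}$ and set $x_1=u_1$. Then divide by $(x_2-v_2)^{s_2-r_2}$ and set $x_2=v_2$. We get
$$(s_1)_{r_1}(s_2)_{r_2}(u_1-u_2)^{s_1}(v_2-v_1)^{s_2}\,q_r\big|_{x=(u_1,v_2)}=0.$$
But the last factor is a non-trivial combination of monomials $u_1^av_1^ju_2^iv_2^b$ with $j<d_1$ and $i<d_2$, and these are linearly independent. The other factors are also non-zero, and $\F[\Gamma^2]$ is a domain. This is a contradiction.
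\end{proof}

Each further copy of $Y$ allows one of the two orders to grow by a factor $\Lambda$.

\begin{lem}\label{step}
Let $2\le n<k$, $1\le\ell\le2k-2$, and $\Lambda e_\nu\ll R_\nu\le R^*$ for $\nu=1,2$. Put $R=\min\{\Lambda R_1,R^*\}$ and $S=\lfloor R_2/3\rfloor$. If $(n,\ell+2,R_1,R_2)$ is free, then so is $(n+1,\ell,R,S)$.
\end{lem}

\begin{proof}
We treat operators $\sum q_r\partial^r$ with coefficients in $K\otimes\F[\Gamma^{n+1}]$ as formal expressions, multiplied by the Leibniz rule. They form a ring without zero divisors. Call an operator a \emph{relation} if it annihilates $W_{n+1}$ at every point of $Y^{n+1}$. Suppose that the conclusion fails, so that there is a non-zero relation $\cD_0$ with orders $<(R,S)$ and coefficients in $K\otimes\cQ_{n+1,\ell}$.

We first find a relation of small degree in $x_1$. The operators with orders $<(2R,2S)$ and coefficients in $K\otimes\cQ_{n+1,\ell+1}$ form a $K$-space, of dimension $M$ say. It contains the independent relations $Q\,\partial^r\cD_0$, where $r<(R,S)$ and $Q$ runs over a basis of $\cQ_{n+1,1}$. By \eqref{dimQ} there are at least $c'M$ of them, with $c'>0$ fixed. So the relations in this space are defined by the equations coming from at most $(1-c')M$ points of $Y^{n+1}$. After division by $\prod_i(x_1-u_i)^{s_1-2R}$, each equation has polynomial coefficients of degree at most $2kR$ in $x_1$.

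Look for a solution whose coordinates are polynomials in $x_1$ of degree less than $H$ over $\F(x_2)$. There are $MH$ unknowns and at most $(1-c')M(H+2kR)$ linear conditions. Hence there is a non-zero solution with $H\ll R$. Clearing denominators in $x_2$, we obtain a relation
$$\cD=\sum_{r\le r^*}\cG_r\partial_1^r,\qquad\cG_r\in\F[x_1]\otimes\mathcal A\otimes P_{\ell+1},\quad\cG_{r^*}\ne0,\quad r^*<2R.$$
Here $\mathcal A$ is the space of operators in $\partial_2$ of order less than $2S$ with coefficients in $\F[x_2]\otimes\cQ_{n,\ell+1}$, and $P_{\ell+1}$ refers to the last factor of $\Gamma^{n+1}$.

Apply Lemma \ref{dyson} to a non-zero coordinate of $\cG_{r^*}$ in an $\F$-basis of $\mathcal A$. Since $e_1+R/L=o(R_1)$, there are at least $N/2$ points $y=(u_0,v_0)\in Y$ such that $\cG_{r^*}$, specialized at $y$, vanishes at $x_1=u_0$ to order at most $R_1/4$. Fix such a point, put $\tau=x_1-u_0$, and write the specialization of $\cD$ as
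$$\cD_y=\sum_{r,i}\tau^i\cG_{r,i}\partial_1^r,\qquad\cG_{r,i}\in\mathcal A.$$
Let $\mu$ be the least value of $i-r$ among the non-zero terms; then $\mu\le R_1/4-r^*$. The terms with $i-r=\mu$ have $r\ge-\mu\ge r^*-R_1/4$. So, if $r_0$ is the least $r$ among them, the indicial polynomial
$$\mathcal I(\lambda)=\sum_r(\lambda)_r\,\cG_{r,r+\mu}$$
is $(\lambda)_{r_0}$ times a non-zero $\mathcal A$-valued polynomial of degree at most $R_1/4$. For $0\le j<R_1/2$ we have $r_0<s_1+j<p$, so $(s_1+j)_{r_0}\ne0$ in $\F$. Thus $\mathcal I(s_1+j)\ne0$ for at least $R_1/4$ of these $j$.

On $Y^n$ we have $\cD_y\big(\tau^{s_1}(x_2-v_0)^{s_2}W_n\big)=0$. For each $j$ just found, take the coefficient of $\tau^{s_1+\mu+j}$ and divide by $(x_2-v_0)^{s_2}$. The result has the form
\begin{equation}\label{tri}
\sum_{i\le j}\mathcal H_{j,i}\big(\partial_1^iW_n(u_0,x_2)\big)=0\quad\text{on }Y^n,
\end{equation}
where the $\mathcal H_{j,i}$ are operators in $\partial_2$ of order less than $2S$ with coefficients in $\F(x_2)\otimes\cQ_{n,\ell+1}$, and
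$$\mathcal H_{j,j}=\frac1{j!}\,(x_2-v_0)^{-s_2}\,\mathcal I(s_1+j)\,(x_2-v_0)^{s_2}\ne0.$$
Apply to \eqref{tri} the operators $Q\,\partial_2^l$, with $l<S$ and $Q$ in a basis of $\cQ_{n,1}$. The resulting relations are independent over $\F(x_2)$, because the system is triangular in $j$ and there are no zero divisors. In the notation of Lemma \ref{wron} for $(n,\ell+2,R_1,R_2)$, this means that
$$\kappa(u_0)\ge\tfrac14R_1S\dim\cQ_{n,1}\gg R_1R_2\dim\cQ_{n,\ell+2}.$$
As $Y$ is a matching, this holds for at least $N/2$ distinct values $u_0$. Lemma \ref{wron} gives $N\ll1$, a contradiction.
\end{proof}

By symmetry, Lemma \ref{step} also holds with the two coordinates interchanged. Start from Lemma \ref{base} with $\ell=4k_0+1$, and apply Lemma \ref{step} $k_0$ times. Since $\Lambda^{k_0}>p$, we reach a free quadruple with $R_1=R^*$ and $R_2\gg\Lambda e_2$. Then apply it $k_0$ times with the coordinates interchanged. We obtain a free quadruple $(k,1,R_1,R^*)$ with $R_1\gg R^*$. For large $p$ both orders exceed $p/L$. This proves Lemma \ref{zero}, and with it Theorems \ref{th1} and \ref{th2}.

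\end{document}
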